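\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\II}{\mathscr{I}}
\newcommand{\Aa}{\mathscr{A}}

\title{A short proof of the existence theorem for geometric recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The geometric recursion of Andersen, Borot and Orantin builds mapping class group invariant vectors
\[
\Sigma \longmapsto \Omega_\Sigma \in E(\Sigma)
\]
as infinite sums over the pairs of pants that can be excised from a bordered surface $\Sigma$. We give a short proof that these sums converge to bounded, functorial amplitudes. One elementary inequality shows that, when the pairs of pants are listed by increasing length, the $m$-th term is $O(m^{-2})$. All pairs of pants are treated alike, and the axiom on small pairs of pants is not needed. As an application, we recover the construction for functions on Teichm\"uller space, without the hyperbolic estimates that served to verify this axiom.
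\end{abstract}

\section{Introduction}

Mirzakhani's generalisation of the McShane identity \cite{Mir07} writes the constant function $1$ on Teichm\"uller space as a sum over embedded pairs of pants. Andersen, Borot and Orantin \cite{ABO} turned this pattern into a general construction, the geometric recursion. Their theory rests on an existence theorem, which says that the defining series converge and that their sums are functorial. In this note we prove that theorem by a shorter argument and from fewer axioms.

\subsection{Main result}

The precise definitions are in Sections~\ref{S2} and \ref{S3}. A pre-target theory attaches to each bordered surface $\Sigma$ a complete locally convex space $E(\Sigma)$. It comes with bilinear maps $\sqcup$ for disjoint unions, and $\Theta_P$ for glueing a pair of pants $P$ back to its complement $\Sigma - P$. In \cite{ABO} it is called a target theory if each seminorm carries a length function on curves, subject to three axioms named \emph{polynomial growth}, \emph{small pair of pants} and \emph{restriction}. A vector is bounded if its seminorms grow at most polynomially with the length of $\partial\Sigma$. Initial data $(A,B,C,D)$ are admissible if $A$ and $D$ are bounded and $B$ and $C$ satisfy a decay axiom.

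\begin{theorem}\label{main}
Let $E$ be a pre-target theory with length functions of polynomial growth, and let $(A,B,C,D)$ be admissible initial data. There is a unique functorial assignment $\Sigma \mapsto \Omega_\Sigma \in E(\Sigma)$ such that
\begin{equation}\label{base}
\Omega_\emptyset = 1,\qquad \Omega_P = A_P,\qquad \Omega_T = D_T,\qquad \Omega_{\Sigma_1\cup\Sigma_2} = \Omega_{\Sigma_1}\sqcup\Omega_{\Sigma_2},
\end{equation}
where $P$ is a pair of pants and $T$ a one-holed torus, and such that for connected $\Sigma$ with $\chi_\Sigma \leq -2$
\begin{equation}\label{GR}
\Omega_\Sigma = \sum_{b\in\pi_0(\partial_+\Sigma)}\ \sum_{[P]\in\PP^b_\Sigma} \Theta_P(B^b_P,\Omega_{\Sigma-P}) + \frac12 \sum_{[P]\in\PP^\emptyset_\Sigma}\Theta_P(C_P,\Omega_{\Sigma-P}).
\end{equation}
This series converges absolutely for every seminorm, and its sum is bounded.
\end{theorem}

This is the main theorem of \cite{ABO} (Theorem~1.1 there, stated precisely in \S3.4), with the last two axioms on lengths removed. Two points about the formulation deserve mention.

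First, the decay axiom of \cite{ABO} compares a seminorm on $\Sigma$ with \emph{every} seminorm on $\Sigma-P$. For functions on Teichm\"uller space only a local version holds, in which the second seminorm is the restriction of the first. Our proof covers both versions (Theorem~\ref{thm}).

Second, the introduction of \cite{ABO} also asserts boundedness on disconnected surfaces. This needs $\sqcup$ to preserve boundedness, a property that is used tacitly there and does not follow from the axioms (Section~\ref{Sunion}). We prove the assertion under that hypothesis.

\subsection{Functions on Teichm\"uller spaces}

The basic example is the space of functions on the Teichm\"uller space of $\Sigma$, with hyperbolic lengths. In Corollary~\ref{cor} we recover \cite[Corollary~1.3]{ABO}: the series converge uniformly on compact sets, and the amplitudes grow polynomially in the boundary lengths on each thick part. Only polynomial growth has to be checked, which we do directly in Section~\ref{S4}. Sections~\ref{S4} and \ref{S5} play no role in the proof of Theorem~\ref{main}.

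\subsection{Relation with earlier work}

The framework, the induction on the Euler characteristic and the deduction of functoriality from absolute convergence are those of \cite{ABO}. The difference lies in the estimate. In \cite{ABO} each mapping class group orbit is summed separately, after being split into small pairs of pants and the others. The small ones are counted by a dedicated axiom, whose verification takes hyperbolic trigonometry and a count of closed geodesics on the doubled surface. The others are grouped in shells of unit width, starting from a threshold that depends on the boundary lengths.

We remove the threshold with the inequality
\begin{equation}\label{peetre}
1+y \ \leq\ 1+z+[y-z]_+ \ \leq\ (1+z)\big(1+[y-z]_+\big),\qquad y,z\geq 0,
\end{equation}
where $[x]_+=\max(x,0)$. It is a form of Peetre's inequality, familiar from Fourier analysis. It costs a power of the boundary length, and the definition of boundedness allows exactly this. Once the threshold is gone, there are no cases to distinguish.

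The theorem is quoted in \cite{MV}, and the construction is adapted to the combinatorial Teichm\"uller space in \cite{WK}. We know of no other proof for general target theories. The counting bound of Section~\ref{S4} is not new. Polynomial growth goes back to Birman and Series \cite{BS}. A bound uniform in the boundary lengths is derived in \cite{ABO} from \cite{Mir08} and a deformation argument of Parlier, and an explicit one is given by Parlier in \cite[Theorem~1.1]{Par}. Our proof uses the spine and an area bound, as \cite{Par} does.

\section{Background on surfaces}\label{S2}

\subsection{The category of surfaces}

Surfaces are smooth, compact and oriented, and may be empty or disconnected. Each component has negative Euler characteristic and one distinguished boundary component. The distinguished components form $\partial_-\Sigma$ and the others form $\partial_+\Sigma$. Morphisms are isotopy classes of orientation-preserving diffeomorphisms that respect $\partial_-$, and isotopies may slide along the boundary. This is the category $\mathcal{B}_1$ of \cite{ABO}. We write $\Gamma_\Sigma$ for the automorphism group of $\Sigma$.

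A \emph{primitive multicurve} is an isotopy class of disjoint, pairwise non-isotopic simple closed curves, none of which is contractible or boundary parallel. They form the set $M'_\Sigma$. The set $S_\Sigma$ consists of the one-component elements of $M'_\Sigma$ and the components of $\partial\Sigma$.

\subsection{Pairs of pants}

Let $\Sigma$ be connected with $\chi_\Sigma\leq-2$. Consider the embedded pairs of pants $P\subset\Sigma$ with ordered boundary components, such that the first one is $\partial_-\Sigma$, the second is either a component $b$ of $\partial_+\Sigma$ or an interior curve, and the third is an interior curve. The interior curves must be neither contractible nor boundary parallel, and their union is denoted $\gamma_P$. The isotopy classes $[P]$ form the set
\[
\PP_\Sigma=\PP_\Sigma^\emptyset\ \cup\bigcup_{b\in\pi_0(\partial_+\Sigma)}\PP_\Sigma^b ,
\]
partitioned according to the second boundary component.

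The closure $\Sigma-P$ of the complement is an object of $\mathcal{B}_1$, if we distinguish in each of its components the first curve of $\gamma_P$ that it contains. It has Euler characteristic $\chi_\Sigma+1$, and it is determined by $[P]$ up to canonical isomorphism. A morphism $\varphi:\Sigma\to\Sigma'$ induces a bijection $[P]\mapsto[\varphi P]$ from $\PP_\Sigma$ to $\PP_{\Sigma'}$, as well as morphisms $P\to\varphi P$ and $\Sigma-P\to\Sigma'-\varphi P$.

\begin{lemma}\label{top}
The map $[P]\mapsto\gamma_P$ takes values in $M'_\Sigma$ and is at most two-to-one. The group $\Gamma_\Sigma$ has finitely many orbits in $\PP_\Sigma$.
\end{lemma}

\noindent\textbf{Proof.} If $\gamma_P$ had two isotopic components, they would bound an annulus outside $P$, and $\Sigma$ would be a one-holed torus. So $\gamma_P$ is primitive. Cutting along it, we recover $P$ as the piece that contains $\partial_-\Sigma$, and only the order of the last two boundary components is lost. By the classification of surfaces, the orbit of $[P]$ is determined by the genera of the pieces and the distribution of the boundary curves among them. This leaves finitely many possibilities. \hfill$\Box$

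\section{The geometric recursion and its convergence}\label{S3}

\subsection{Target theories}

Let $\mathbb{K}$ be $\mathbb{R}$ or $\mathbb{C}$. In \cite{ABO} one attaches to $\Sigma$ a projective system $(E^k(\Sigma))_{k\in\II_\Sigma}$ of Hausdorff complete locally convex spaces, where $E^k(\Sigma)$ has a non-empty defining family of seminorms $(|\cdot|_{k,\alpha})_{\alpha\in\Aa^k_\Sigma}$. We only need the limit $E(\Sigma)$. It is Hausdorff and complete for the seminorms $|\cdot|_{k,\alpha}$, and morphisms of projective systems induce continuous maps between the limits.

\begin{definition}
A pre-target theory is a functor $E$ from $\mathcal{B}_1$ to such systems, with $E(\emptyset)=\mathbb{K}$, together with functorial bilinear morphisms
\[
\sqcup: E(\Sigma_1)\times E(\Sigma_2)\to E(\Sigma_1\cup\Sigma_2),\qquad \Theta_P:E(P)\times E(\Sigma-P)\to E(\Sigma),\quad [P]\in\PP_\Sigma,
\]
where $\sqcup$ is associative and commutative with unit $1\in E(\emptyset)$. Length functions on $E$ are a functorial collection of maps $l_{k,\alpha}:S_\Sigma\to\mathbb{R}_{\geq0}$, one for each seminorm. We extend them additively to unions of curves.
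\end{definition}

As in \cite[\S\S3.2, 3.4]{ABO}, functoriality is understood to include the seminorms. Thus $\II_\Sigma$ depends only on the topological type of $\Sigma$, and a morphism $\varphi$ induces bijections $\alpha\mapsto\varphi\alpha$ with $|E(\varphi)v|_{k,\varphi\alpha}=|v|_{k,\alpha}$ and $l_{k,\varphi\alpha}(\varphi\gamma)=l_{k,\alpha}(\gamma)$. The constants in the axioms below are functorial too: they depend on $\Sigma$ and $[P]$ only up to isomorphism.

\medskip
\noindent\textsc{Polynomial growth --} For each $k\in\II_\Sigma$ there are $N,d>0$ such that, for all $\alpha\in\Aa^k_\Sigma$ and $L>0$,
\begin{equation}\label{growth}
\#\{c\in M'_\Sigma \mid l_{k,\alpha}(c)\leq L\}\leq N(1+L)^d .
\end{equation}
Letting $L$ decrease to $0$ shows that this also holds for $L=0$.

\medskip
A vector $v\in E(\Sigma)$ is \emph{bounded} if for each $k$ there are $K,u\geq0$ such that
\begin{equation}\label{bounded}
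\forall\alpha\in\Aa^k_\Sigma,\qquad |v|_{k,\alpha}\leq K\big(1+l_{k,\alpha}(\partial\Sigma)\big)^u .
\end{equation}
Here and in \eqref{decay} below, \cite{ABO} has a product of factors $1+l_{k,\alpha}(\beta)$ over the individual curves $\beta$. The two forms are equivalent up to a change of exponent, since $1+\sum_{i=1}^n y_i\leq\prod_{i=1}^n(1+y_i)\leq(1+\sum_{i=1}^n y_i)^n$ for $y_i\geq0$.

\subsection{Initial data}

\begin{definition}
Initial data are functorial assignments of $A_P,C_P\in E(P)$ to pairs of pants, of $B^b_P\in E(P)$ to pairs of pants with a chosen $b\in\pi_0(\partial_+P)$, and of $D_T\in E(T)$ to one-holed tori. They are admissible if $A_P$ and $D_T$ are bounded and the decay axiom holds.
\end{definition}

To state this axiom, put $X_P=B^b_P$ for $[P]\in\PP^b_\Sigma$ and $X_P=\frac12C_P$ for $[P]\in\PP^\emptyset_\Sigma$.

\medskip
\noindent\textsc{Decay --} For each $k\in\II_\Sigma$ and $[P]\in\PP_\Sigma$ there are $t\geq0$, $j\in\II_{\Sigma-P}$ and constants $(M_s)_{s>0}$ such that
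\begin{equation}\label{decay}
|\Theta_P(X_P,v)|_{k,\alpha}\leq M_s\,|v|_{j,\alpha'}\,\frac{\big(1+l_{k,\alpha}(\partial\Sigma)+l_{k,\alpha}(\gamma_P)\big)^t}{\big(1+[\,l_{k,\alpha}(\gamma_P)-l_{k,\alpha}(\partial P\cap\partial\Sigma)\,]_+\big)^s}
\end{equation}
for all $s>0$, all $\Gamma_{\Sigma-P}$-invariant $v\in E(\Sigma-P)$, all $\alpha\in\Aa^k_\Sigma$ and all $\alpha'\in\Aa^j_{\Sigma-P}$.

\medskip
In \cite{ABO} this is required for all large $j$, but one $j$ is enough for us. The words ``all $\alpha'$'' are too restrictive for spaces of functions, since an invariant function can be annihilated by one seminorm and not by another. The proof in \cite{ABO} only uses the $\alpha'$ supplied by the restriction axiom, which suggests the following variant.

\medskip
\noindent\textsc{Local decay --} The same, except that for each $\alpha$ the inequality \eqref{decay} is required for just one $\alpha'$, independent of $s$ and $v$. This $\alpha'$ must satisfy $l_{j,\alpha'}(\beta)\leq\kappa\, l_{k,\alpha}(\beta)$ for every component $\beta$ of $\partial(\Sigma-P)$, where $\kappa\geq1$ is one more constant.

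\subsection{Construction of the amplitudes}

Theorem~\ref{main} is case (a) of the following statement.

\begin{theorem}\label{thm}
Let $E$ be a pre-target theory with length functions of polynomial growth, and let $(A,B,C,D)$ be initial data with $A$ and $D$ bounded. Assume that
\begin{itemize}
\item[(a)] the decay axiom holds, or
\item[(b)] the local decay axiom holds, and $\sqcup$ sends pairs of bounded vectors to bounded vectors.
\end{itemize}
Then \eqref{base} and \eqref{GR} define a unique functorial assignment $\Sigma\mapsto\Omega_\Sigma\in E(\Sigma)$, and \eqref{GR} converges absolutely for every seminorm. The vector $\Omega_\Sigma$ is bounded for connected $\Sigma$, and for all $\Sigma$ if $\sqcup$ preserves boundedness.
\end{theorem}

\noindent\textbf{Proof.} We use induction on $|\chi_\Sigma|$. The formulas leave no choice, so uniqueness is clear. For $|\chi_\Sigma|\leq1$ the claims are hypotheses, and for disconnected $\Sigma$ they follow from the claims for its components. So let $\Sigma$ be connected with $\chi_\Sigma\leq-2$. By induction $\Omega_{\Sigma-P}$ is defined and functorial, hence $\Gamma_{\Sigma-P}$-invariant, and the terms
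\[
v_P=\Theta_P(X_P,\Omega_{\Sigma-P})
\]
of \eqref{GR} depend only on $[P]$. Fix $k\in\II_\Sigma$, and let $N,d$ be as in \eqref{growth}. For $\alpha\in\Aa^k_\Sigma$ put
\[
\lambda=1+l_{k,\alpha}(\partial\Sigma),\qquad x_P=1+l_{k,\alpha}(\gamma_P),
\]
and note that $1+l_{k,\alpha}(\partial\Sigma)+l_{k,\alpha}(\gamma_P)\leq\lambda x_P$.

\medskip
\noindent\textsc{Step 1: one term.} We may apply \eqref{decay} with an $\alpha'$ for which
\begin{equation}\label{ind}
|\Omega_{\Sigma-P}|_{j,\alpha'}\leq W(\lambda x_P)^w,
\end{equation}
where $W,w\geq0$ do not depend on $\alpha$. In case (a), fix any $\alpha'$ and take $w=0$. In case (b), use that $\Omega_{\Sigma-P}$ is bounded and that $1+l_{j,\alpha'}(\partial(\Sigma-P))\leq\kappa\lambda x_P$. By functoriality, the constants $t,M_s,W,w$ found for one $[P]$ serve for its whole orbit. There are finitely many orbits, so after enlarging these constants they serve for all $[P]$.

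By \eqref{peetre}, the denominator in \eqref{decay} is at least $(x_P/\lambda)^s$. Choosing $s=t+w+2d$, we get
\begin{equation}\label{term}
|v_P|_{k,\alpha}\leq M_sW(\lambda x_P)^{t+w}(\lambda/x_P)^s=K\lambda^u\,x_P^{-2d},
\end{equation}
where $K=M_sW$ and $u=2(t+w+d)$ are independent of $\alpha$ and $[P]$.

\medskip
\noindent\textsc{Step 2: the sum.} By Lemma~\ref{top} and \eqref{growth}, for any $x\geq1$ at most $2Nx^d$ classes have $x_P\leq x$. We can therefore list $\PP_\Sigma$ as $[P_1],[P_2],\ldots$ with $x_{P_m}$ non-decreasing, and then $m\leq2Nx_{P_m}^d$. Hence
\begin{equation}\label{sum}
\sum_{[P]\in\PP_\Sigma}|v_P|_{k,\alpha}\ \leq\ K\lambda^u\sum_{m\geq1}x_{P_m}^{-2d}\ \leq\ K\lambda^u\sum_{m\geq1}\frac{4N^2}{m^2}\ \leq\ 7N^2K\lambda^u .
\end{equation}
So the series converges absolutely for every seminorm. Since $E(\Sigma)$ is Hausdorff and complete, it has a unique sum $\Omega_\Sigma$, independent of the order of the terms. By \eqref{sum} this sum is bounded.

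\medskip
\noindent\textsc{Step 3: functoriality.} Let $\varphi:\Sigma\to\Sigma'$ be a morphism. The glueing maps, the initial data and the vectors $\Omega_{\Sigma-P}$ are functorial, so $E(\varphi)v_P=v_{\varphi P}$. The map $E(\varphi)$ is linear and continuous, and $[P]\mapsto[\varphi P]$ is a bijection. Therefore $E(\varphi)\Omega_\Sigma=\Omega_{\Sigma'}$. \hfill$\Box$

\begin{remark}
{\rm In \cite{ABO}, $[P]$ is called small if $l_{k,\alpha}(\gamma_P)\leq l_{k,\alpha}(\partial P\cap\partial\Sigma)$, and an axiom bounds the number of such classes independently of $\alpha$. Polynomial growth alone bounds this number by $2N\lambda^d$, which is harmless for \eqref{bounded}. This is why the axiom can be dropped.}
\end{remark}

\section{Background on Teichm\"uller spaces}\label{S4}

Let $\TT_\Sigma$ be the Teichm\"uller space of hyperbolic metrics with geodesic boundary on $\Sigma$, and let $\ell_\sigma$ be the geodesic length for $\sigma\in\TT_\Sigma$. For $\varepsilon\in(0,1)$, the thick part $\TT^\varepsilon_\Sigma$ is defined by $\ell_\sigma(\gamma)\geq\varepsilon$ for all $\gamma\in S_\Sigma$. A shortest non-contractible loop is simple, so for $\sigma\in\TT^\varepsilon_\Sigma$ every non-contractible loop has length at least $\varepsilon$. We use two classical facts.
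\begin{itemize}
\item[$\bullet$] \emph{The spine} (\cite{BE}; see \cite[\S2]{Mon} for geodesic boundary). The points with at least two shortest paths to $\partial\Sigma$ form a finite graph. The two paths from an interior point of an edge form an arc dual to that edge. Taking one such arc for each edge cuts $\Sigma$ into discs, one around each vertex.
\item[$\bullet$] \emph{Wolpert's inequality} \cite[Lemma~3.1]{Wol}. On a closed surface, $\ell_{\sigma'}(\gamma)\leq e^{2d_T(\sigma,\sigma')}\ell_\sigma(\gamma)$ for every simple closed curve $\gamma$, where $d_T$ is the Teichm\"uller distance. Applied to the double of $\Sigma$, this shows that the ratios $\ell_{\sigma'}(\gamma)/\ell_\sigma(\gamma)$ are bounded, uniformly for $\gamma\in S_\Sigma$ and $\sigma,\sigma'$ in a compact subset of $\TT_\Sigma$.
\end{itemize}

\begin{lemma}\label{count}
Let $q=|\chi_\Sigma|$. There is a constant $N_0\geq1$, depending only on $q$ and $\varepsilon$, such that for $\sigma\in\TT^\varepsilon_\Sigma$ at most $(1+N_0L)^{3q}$ primitive multicurves have length at most $L$.
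\end{lemma}

\noindent\textbf{Proof.} On a shortest path from a point to $\partial\Sigma$, mark the points at distance $\varepsilon,2\varepsilon,\ldots$ from $\partial\Sigma$. They are the centres of disjoint embedded open discs of radius $\varepsilon/2$, each of area at least $\pi\varepsilon^2/4$. The area of $\Sigma$ is $2\pi q$, so every point lies within $R=\varepsilon+8q/\varepsilon$ of the boundary.

Take the arcs dual to the spine, and add diagonals until all the complementary discs are hexagons. Each of the resulting $3q$ arcs is homotopic to the union of two shortest paths from a point of the spine to the boundary. Their orthogeodesic representatives $a_1,\ldots,a_{3q}$ thus have length at most $2R$, and they cut $\Sigma$ into right-angled hexagons. A geodesic multicurve $c$ crosses each hexagon in disjoint segments that join distinct sides, so it is determined by the numbers $\#(c\cap a_i)$.

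Suppose $\ell_\sigma(c)\leq L$. Cut $a_i$ into at most $1+4R/\varepsilon$ segments shorter than $\varepsilon/2$. The components of $c$ have length at least $\varepsilon$, so $c$ can be cut into at most $3L/\varepsilon$ such segments. A segment of $a_i$ meets a segment of $c$ at most once. Otherwise they would form a loop shorter than $\varepsilon$, which would lift to a geodesic bigon in the hyperbolic plane. Hence $\#(c\cap a_i)\leq N_0L$ with $N_0=3(1+4R/\varepsilon)/\varepsilon$. \hfill$\Box$

\section{Functions on Teichm\"uller space}\label{S5}

\subsection{The target theory and its amplitudes}\label{Sfun}

Take $\II_\Sigma=(0,1)$, directed towards $0$. Let $E^\varepsilon(\Sigma)$ be the space of all functions $\TT^\varepsilon_\Sigma\to\mathbb{K}$, with seminorms and lengths
\[
|f|_{\varepsilon,\sigma}=|f(\sigma)|,\qquad l_{\varepsilon,\sigma}=\ell_\sigma,\qquad \sigma\in\Aa^\varepsilon_\Sigma=\TT^\varepsilon_\Sigma .
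\]
Then $E(\Sigma)$ is the space of all functions on $\TT_\Sigma$. Restricting metrics to subsurfaces with geodesic boundary preserves thickness, and we set
\[
(f_1\sqcup f_2)(\sigma)=f_1(\sigma|_{\Sigma_1})f_2(\sigma|_{\Sigma_2}),\qquad \Theta_P(f_1,f_2)(\sigma)=f_1(\sigma|_P)f_2(\sigma|_{\Sigma-P}).
\]
This is a pre-target theory in which $\sqcup$ preserves boundedness. By Lemma~\ref{count} it has polynomial growth with $d=3|\chi_\Sigma|$. We identify $\TT_P$ with $\mathbb{R}_{>0}^3$ through the boundary lengths.

\begin{corollary}\label{cor}
Let $A,B,C$ be functions on $\mathbb{R}_{>0}^3$, with $A$ and $C$ symmetric in their last two variables, and let $D$ be a $\Gamma_T$-invariant function on $\TT_T$. Suppose there are $t\geq0$ and constants $M_{\varepsilon,s}$ such that, for all $s>0$, $\varepsilon\in(0,1)$, $L_1,L_2,L_3\geq\varepsilon$ and $\sigma\in\TT_T^\varepsilon$,
\begin{align*}
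|A(L_1,L_2,L_3)|&\leq M_{\varepsilon,1}(1+L_1+L_2+L_3)^t, & |B(L_1,L_2,L_3)|&\leq\frac{M_{\varepsilon,s}(1+L_1+L_2)^t}{(1+[L_3-L_1-L_2]_+)^s},\\
|D(\sigma)|&\leq M_{\varepsilon,1}(1+\ell_\sigma(\partial T))^t, & |C(L_1,L_2,L_3)|&\leq\frac{M_{\varepsilon,s}(1+L_1)^t}{(1+[L_2+L_3-L_1]_+)^s}.
\end{align*}
Then \eqref{base} and \eqref{GR} define a functorial assignment of functions $\Omega_\Sigma$ on $\TT_\Sigma$, and \eqref{GR} converges absolutely and uniformly on compact sets. On $\TT^\varepsilon_\Sigma$ we have $|\Omega_\Sigma(\sigma)|\leq K_\varepsilon(1+\ell_\sigma(\partial\Sigma))^u$, with $u$ independent of $\varepsilon$. If the initial data are measurable, or continuous, so is $\Omega_\Sigma$.
\end{corollary}

\noindent\textbf{Proof.} Local decay holds with $j=\varepsilon$, $\alpha'=\sigma|_{\Sigma-P}$ and $\kappa=1$. Theorem~\ref{thm}(b) gives pointwise absolute convergence, functoriality and the bound. By induction, the exponent $u=2(t+w+d)$ does not depend on $\varepsilon$.

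Let $Z\subset\TT_\Sigma$ be compact and $\sigma_0\in Z$. By Wolpert's inequality, $Z$ lies in a thick part, $\ell_\sigma(\partial\Sigma)$ is bounded on $Z$, and $\ell_\sigma$ is uniformly comparable to $\ell_{\sigma_0}$ on $Z$. So \eqref{term} gives
\[
\sup_{\sigma\in Z}|v_P(\sigma)|\leq K_Z\big(1+\ell_{\sigma_0}(\gamma_P)\big)^{-2d},
\]
and the right-hand side is summable as in \eqref{sum}. Finally, $\sigma\mapsto\sigma|_P$ and $\sigma\mapsto\sigma|_{\Sigma-P}$ are coordinate projections in suitable Fenchel--Nielsen coordinates. Measurability or continuity therefore passes by induction to each $v_P$, and then to the sum. \hfill$\Box$

\subsection{The hypothesis on unions}\label{Sunion}

We show that the hypothesis on $\sqcup$ cannot be removed from either of the two places where it appears in Theorem~\ref{thm}. Put $h_\Sigma(\sigma)=e^{\ell_\sigma(\partial\Sigma)}$ if $\Sigma$ has at least two components, and $h_\Sigma=1$ otherwise. In the theory of Section~\ref{Sfun}, replace the union map by
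\[
(f_1,f_2)\longmapsto\frac{h_{\Sigma_1\cup\Sigma_2}}{h_{\Sigma_1}h_{\Sigma_2}}\,f_1f_2 .
\]
It is still functorial, continuous, associative, commutative and unital. The lengths are unchanged, so they satisfy all three axioms of \cite{ABO}, by \S5.1 there.

Take $A=D=1$ and $B=0$. If $C=0$, these data are admissible. Yet the amplitude of a union of two pairs of pants is $e^{\ell_\sigma(\partial\Sigma)}$, which is not bounded. If instead $C=e^{-L_2-L_3}$, local decay holds. On a surface of genus two with one boundary component, infinitely many $[P]$ have a complement made of two one-holed tori. Each of them contributes $\frac12$ to \eqref{GR}, so the series diverges.

\end{document}
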